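\documentclass{article}
\usepackage{fullpage}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\providecommand{\keywords}[1]{\noindent\textbf{\textit{Keywords}} #1}

\title{On the eigenvalues of the graphs $D(5,q)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q$ be a power of an odd prime. Ustimenko conjectured that the components of the Lazebnik--Ustimenko graphs $D(k,q)$ have second largest eigenvalue at most $2\sqrt q$. Gupta and Taranchuk settled the case $k=5$ using the irreducible representations of a non-abelian group of order $q^5$. Recently Yang, Cai, Zhang, and Sun derived the whole conjecture from Drinfeld's theorem. We give a short proof for $k=5$ that needs only characters of abelian groups and Weil's bound. A Fourier transform splits the graph into $q\times q$ matrices, and we show that the entries of each one depend, in essence, only on the product or only on the sum of the two indices.
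\end{abstract}

\keywords{Expanders, Graph spectrum, Algebraically defined graphs, Abelian covers, Character sums.}

\section{Introduction and Motivation}\label{Section_intro}

Let $\Gamma$ be a finite, simple, connected, $q$-regular graph, and let $q=\lambda_1>\lambda_2\geq\lambda_3\geq\cdots$ be the eigenvalues of its adjacency matrix. The {\em Cheeger constant} $h(\Gamma)$ is the least value of $|\partial S|/|S|$ over nonempty sets $S$ containing at most half of the vertices, where $\partial S$ is the set of edges leaving $S$. Graphs of fixed degree and growing order whose Cheeger constants stay away from zero are called {\em expanders}; see \cite{HLW} for a survey. Expansion is governed by $\lambda_2$, through the inequalities of Alon--Milman \cite{AM} and Dodziuk \cite{D}:
\[
\frac{q-\lambda_2}{2}\leq h(\Gamma)\leq\sqrt{2q(q-\lambda_2)}.
\]
By the Alon--Boppana theorem \cite{N}, we have $\lambda_2\geq 2\sqrt{q-1}-o(1)$ as the order grows. Graphs with $\lambda_2\leq2\sqrt{q-1}$, known as {\em Ramanujan graphs}, are therefore optimal in this respect.

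Now let $q=p^e$ be a prime power. For $k\geq2$, Lazebnik and Ustimenko \cite{LU} constructed a $q$-regular bipartite graph $D(k,q)$ of order $2q^k$ and large girth. Its components are mutually isomorphic, and $CD(k,q)$ denotes any one of them. Their role in extremal graph theory is described in \cite{LUW,LWang}. The spectra for $k=2,3$ were found by Li, Lu, and Wang \cite{LLW}. Moorhouse, Sun, and Williford \cite{MSW} found the spectrum for $k=4$, and they recorded the following conjecture, which says that these graphs are nearly Ramanujan.

\begin{conj}[Ustimenko]\label{Main_Conjecture}
The inequality $\lambda_2(CD(k,q))\leq2\sqrt q$ holds for every $k\geq2$ and every prime power $q$.
\end{conj}

Two proofs of the case $k=5$, $q$ odd, are known to us. Gupta and Taranchuk \cite{GT} pass to the point collinearity graph and identify it as a Cayley graph of a non-abelian group. They construct all irreducible representations of this group and analyze the resulting families of matrices, taking some of them from \cite{MSW}. Yang, Cai, Zhang, and Sun \cite{YCZS} prove Conjecture \ref{Main_Conjecture} in full. They embed the graphs in congruence quotients of a Bruhat--Tits tree and apply results on Ramanujan diagrams, which rest on Drinfeld's proof \cite{Dr} of the Ramanujan--Petersson conjecture for $GL_2$ over function fields. Our purpose is to give a much simpler proof of the theorem of \cite{GT}.

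\begin{thm}\label{Main_Theorem}
Let $q$ be an odd prime power. Apart from one copy each of $q$ and $-q$, all eigenvalues of $D(5,q)$ have absolute value at most $2\sqrt q$. In particular, $\lambda_2(CD(5,q))\leq2\sqrt q$.
\end{thm}

As noted in \cite{GT}, the next case comes for free, because $D(6,q)$ is a disjoint union of copies of $D(5,q)$; see \cite{LU,LW}.

\begin{cor}
Let $q$ be an odd prime power. Then $\lambda_2(CD(6,q))\leq2\sqrt q$.
\end{cor}

Our approach is to stay with the bipartite graph, which is an abelian cover of $K_{q,q}$. Its eigenvalues are then, up to sign, the singular values of the matrices
\[
\big[\psi(axy+bxy^2+cx^2y+dx^2y^2)\big]_{x,y\in\F_q},
\]
where $\psi$ is an additive character of $\F_q$. The main observation is that, when $d\neq0$, a translation of $x$ and $y$ removes the two middle terms and leaves a function of the product $xy$. When $d=0$ and $bc\neq0$, we reach a function of the sum $x+y$ instead, and the remaining matrices are immediate. The only deep input is Weil's bound, on which \cite{GT} also relies.

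Several ingredients come from earlier work. The coordinates in Lemma \ref{Coordinates} are those of \cite[Lem.\ 2.1]{GT}, and multiplicative characters are used there, for different matrices, much as in Lemma \ref{Product}. The splitting of an abelian cover by characters is standard; see, e.g., \cite[Sec.\ 3]{MT}. The matrices with $a=d=0$ occur in \cite[Sec.\ 6]{MSW}, where they are made circulant by completing a cube, with Galois rings when $p=3$. Lemma \ref{Sum} is a version of that idea which works in all characteristics at once. Each of these steps is proved here in full.

Section \ref{Section_cover} presents $D(5,q)$ as a cover, and Section \ref{Section_background} states Weil's bound. Section \ref{Section_blocks} produces the matrices above. Sections \ref{Section_product} and \ref{Section_sum} bound their norms and finish the proof of Theorem \ref{Main_Theorem}.

\section{The graphs \boldmath{$D(5,q)$} as covers of \boldmath{$K_{q,q}$}}\label{Section_cover}

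The vertices of $D(5,q)$ are the {\em points} $(p_1,\dots,p_5)$ and the {\em lines} $[\ell_1,\dots,\ell_5]$, with coordinates in $\F_q$. Write $x=p_1$ and $y=\ell_1$. A point and a line are adjacent when
\[
p_2+\ell_2=xy,\qquad p_3+\ell_3=x\ell_2,\qquad p_4+\ell_4=yp_2,\qquad p_5+\ell_5=yp_3.
\]
Given a finite abelian group $G$ and a map $g:\F_q^2\to G$, let $\Gamma(G,g)$ be the bipartite graph on two copies of $\F_q\times G$ in which $(x,P)$ is adjacent to $[y,L]$ when $P+L=g(x,y)$.

\begin{lem}\label{Coordinates}
Let $q$ be odd, $G=\F_q^4$, and $g(x,y)=(xy,\,xy^2,\,x^2y,\,x^2y^2)$. Then $D(5,q)\cong\Gamma(G,g)$.
\end{lem}

\begin{proof}
Send a point to $(x,P)$ and a line to $[y,L]$, where
\[
P=(p_2,\ p_4,\ p_3+xp_2,\ 2p_5+p_2^2),\qquad
L=(\ell_2,\ \ell_4+y\ell_2,\ \ell_3,\ 2\ell_5+2y\ell_3-\ell_2^2).
\]
Since $q$ is odd, the old coordinates can be recovered one at a time, so both maps are bijections. For an adjacent pair, the four coordinates of $P+L$ are
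\[
p_2+\ell_2=xy,\qquad y(p_2+\ell_2)=xy^2,\qquad x(p_2+\ell_2)=x^2y,
\]
\[
2y(p_3+\ell_3)+p_2^2-\ell_2^2=2xy\ell_2+xy(p_2-\ell_2)=x^2y^2.
\]
Hence edges go to edges. Both graphs are $q$-regular, so this is an isomorphism.
\end{proof}

\section{Background on finite fields and characters}\label{Section_background}

Fix a nontrivial additive character $\psi$ of $\F_q$. Let $R_n=\F_q[T]/(T^n)$, and let $U_n$ be the multiplicative group of elements of $R_n$ with constant term $1$, so that $R_n^*=\F_q^*\times U_n$. We use Weil's bound in its standard form for Dirichlet characters of $\F_q[T]$. See Wan \cite[Th.\ 2.1]{Wan}, or the case $k=1$ of \cite[Lem.\ 4.1]{LiWan}.

\begin{thm}[Weil's bound \cite{Weil}]\label{Weil}
Let $n\geq2$, let $\omega$ be a nontrivial character of $R_n^*$, and let $S=\sum_{s\in\F_q^*}\omega(T+s)$. Then $|S|\leq(n-1)\sqrt q$. If $\omega$ is trivial on $\F_q^*$, then also $|1+S|\leq(n-2)\sqrt q$.
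\end{thm}

\begin{cor}\label{Tool1}
Let $\omega$ be a nontrivial character of $U_n$, and let $\chi$ be a character of $\F_q^*$. Then
\[
\Big|\sum_{t\in\F_q}\omega(1+tT)\Big|\leq(n-2)\sqrt q,\qquad
\Big|\sum_{t\in\F_q^*}\chi(t)\omega(1+tT)\Big|\leq(n-1)\sqrt q.
\]
\end{cor}

\begin{proof}
We have $T+t^{-1}=t^{-1}(1+tT)$ for $t\neq0$. Apply Theorem \ref{Weil} to the characters $1\times\omega$ and $\overline\chi\times\omega$ of $\F_q^*\times U_n$.
\end{proof}

The familiar bounds for quadratic sums are a special case.

\begin{cor}\label{Tool2}
Let $q$ be odd and $h(t)=\psi(at+dt^2)$, where $a\in\F_q$ and $d\in\F_q^*$. Then, for every character $\chi$ of $\F_q^*$,
\begin{equation}\label{Bounds}
\Big|\sum_{t\in\F_q}h(t)\Big|\leq\sqrt q,\qquad
\Big|\sum_{t\in\F_q^*}\chi(t)h(t)\Big|\leq2\sqrt q.
\end{equation}
\end{cor}

\begin{proof}
Apply Corollary \ref{Tool1} to the nontrivial character $1+uT+vT^2\mapsto\psi\big(au+d(u^2-2v)\big)$ of $U_3$.
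\end{proof}

\section{Characters of the group \boldmath{$G$}}\label{Section_blocks}

We write $\|M\|$ for the operator norm of a matrix $M$, which is its largest singular value. Singular values do not change when rows and columns are permuted or multiplied by complex numbers of modulus $1$. Matrices related in this way will be called {\em equivalent}.

\begin{lem}\label{Blocks}
Counted with multiplicity, the eigenvalues of $\Gamma(G,g)$ are the numbers $\pm\sigma$, where $\sigma$ runs over the singular values of the matrices $B_\phi=[\phi(g(x,y))]_{x,y\in\F_q}$ and $\phi$ runs over the characters of $G$.
\end{lem}

\begin{proof}
The adjacency matrix is $\left(\begin{smallmatrix}0&N\\N^{\mathsf T}&0\end{smallmatrix}\right)$, with the rows of $N$ indexed by the points. Its eigenvalues are plus and minus the singular values of $N$. For $w\in\C^{\F_q}$, let $w\otimes\phi$ be the function $(y,L)\mapsto w(y)\phi(L)$. Then
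\[
\big(N(w\otimes\phi)\big)(x,P)=\sum_{y\in\F_q}w(y)\,\phi\big(g(x,y)-P\big)=(B_\phi w)(x)\,\overline{\phi(P)}.
\]
Thus $N(w\otimes\phi)=(B_\phi w)\otimes\overline\phi$. By orthogonality of characters, $N$ becomes block diagonal, with blocks $B_\phi$, after unitary changes of basis on the two sides.
\end{proof}

The characters of $\F_q^4$ are the maps $P\mapsto\psi(aP_1+bP_2+cP_3+dP_4)$ with $a,b,c,d\in\F_q$. By Lemma \ref{Coordinates}, the blocks of $D(5,q)$ for odd $q$ are therefore
\[
B_{a,b,c,d}=\big[\psi(axy+bxy^2+cx^2y+dx^2y^2)\big]_{x,y\in\F_q}.
\]
The all-ones matrix $B_{0,0,0,0}$ has singular values $q,0,\dots,0$. We show that every other block has norm at most $2\sqrt q$.

\section{Norm of matrices \boldmath{$B_{a,b,c,d}$} with \boldmath{$d\neq0$}}\label{Section_product}

We first treat matrices whose entries depend only on the product of the indices.

\begin{lem}\label{Product}
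Let $h:\F_q\to\C$ satisfy $h(0)=1$ and the bounds (\ref{Bounds}). Then $M=[h(xy)]_{x,y\in\F_q}$ has norm at most $2\sqrt q$.
\end{lem}

\begin{proof}
Regard each nontrivial character $\chi$ of $\F_q^*$ as a vector in $\C^{\F_q}$, with $\chi(0)=0$. Then $(M\chi)(0)=0$, and for $x\neq0$ the substitution $t=xy$ gives
\[
(M\chi)(x)=\overline{\chi(x)}\sum_{t\in\F_q^*}\chi(t)h(t).
\]
These $q-2$ vectors are orthogonal, have equal length, and are permuted by conjugation. So $M$ preserves their span $W$ and has norm at most $2\sqrt q$ on it.

The space $W^\perp$ has an orthonormal basis formed by the indicator vector of $\{0\}$ and the normalized indicator vector of $\F_q^*$. Put $\gamma=\sum_{t\in\F_q}h(t)$. Then $M$ preserves $W^\perp$ and acts on it by
\[
\begin{pmatrix}1&\sqrt{q-1}\\ \sqrt{q-1}&\gamma-1\end{pmatrix}
=\begin{pmatrix}1&\sqrt{q-1}\\ \sqrt{q-1}&-1\end{pmatrix}
+\begin{pmatrix}0&0\\0&\gamma\end{pmatrix}.
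\]
The first summand is $\sqrt q$ times an orthogonal matrix, and the second has norm $|\gamma|\leq\sqrt q$.
\end{proof}

\begin{lem}\label{Generic}
Let $q$ be odd and $d\neq0$. Then $\|B_{a,b,c,d}\|\leq2\sqrt q$.
\end{lem}

\begin{proof}
Replace $x$ by $x-\frac{b}{2d}$ and $y$ by $y-\frac{c}{2d}$. The polynomial $axy+bxy^2+cx^2y+dx^2y^2$ becomes
\[
\Big(a-\frac{bc}{d}\Big)xy+dx^2y^2+f_1(x)+f_2(y)
\]
for some polynomials $f_1$ and $f_2$. The last two terms only rescale rows and columns. Hence $B_{a,b,c,d}$ is equivalent to $[h(xy)]$, where $h(t)=\psi\big((a-bc/d)t+dt^2\big)$. Now apply Corollary \ref{Tool2} and Lemma \ref{Product}.
\end{proof}

\section{Norm of matrices \boldmath{$B_{a,b,c,0}$}}\label{Section_sum}

The two lemmas of this section hold for every prime power $q$.

\begin{lem}\label{Degenerate}
Let $bc=0$ and $(a,b,c)\neq(0,0,0)$. Then $\|B_{a,b,c,0}\|\leq\sqrt{2q}$.
\end{lem}

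\begin{proof}
Transposition exchanges $b$ and $c$, so assume $c=0$. The block is $B=[\psi(xr(y))]$, where $r(y)=ay+by^2$ takes each value at most twice. The $(y,y')$ entry of $B^*B$ is $q$ if $r(y)=r(y')$, and $0$ otherwise. So $B^*B$ is nonnegative with row sums at most $2q$, and its eigenvalues are at most $2q$.
\end{proof}

\begin{lem}\label{Sum}
Let $bc\neq0$. Then $\|B_{a,b,c,0}\|\leq2\sqrt q$.
\end{lem}

\begin{proof}
Replacing $x$ by $x/c$ and $y$ by $y/b$ turns the block into
\[
B=\Big[\psi\Big(\frac{axy+xy(x+y)}{bc}\Big)\Big]_{x,y\in\F_q}.
\]
The elements $1+vT^2+zT^3$ form a subgroup of $U_4$ isomorphic to $(\F_q^2,+)$. On it, $1+vT^2+zT^3\mapsto\psi\big((av-z)/(bc)\big)$ is a nontrivial character. Extend this to a character $\omega$ of the abelian group $U_4$, and put $h(t)=\omega(1+tT)$. Applying $\omega$ to the identity
\[
(1+xT)(1+yT)=\big(1+(x+y)T\big)\big(1+xyT^2-xy(x+y)T^3\big)\quad\text{in } R_4
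\]
gives
\begin{equation}\label{Cocycle}
h(x)h(y)=h(x+y)\,B_{x,y}.
\end{equation}
Hence $B$ is equivalent to $[\,\overline{h(x+y)}\,]$. The matrix $[h(x+y)]$ sends the vector $(\psi(sy))_y$ to $(\psi(-sx))_x$ multiplied by $\sum_t h(t)\psi(st)$. So the singular values of $B$ are
\[
\Big|\sum_{t\in\F_q}h(t)\psi(st)\Big|,\qquad s\in\F_q.
\]
Finally, $h(t)\psi(st)=\omega_s(1+tT)$, where $\omega_s$ is the product of $\omega$ and the character $1+uT+\cdots\mapsto\psi(su)$ of $U_4$. This character agrees with $\omega$ on the subgroup above, so it is nontrivial. Corollary \ref{Tool1} with $n=4$ bounds each sum by $2\sqrt q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main_Theorem}]
The block $B_{0,0,0,0}$ contributes $q$, $-q$, and zeros to the spectrum of $D(5,q)$. By Lemmas \ref{Generic}, \ref{Degenerate}, and \ref{Sum}, all other blocks contribute eigenvalues in $[-2\sqrt q,2\sqrt q]$. The number $\lambda_2(CD(5,q))$ is an eigenvalue of $D(5,q)$ smaller than $q$, so it is at most $2\sqrt q$.
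\end{proof}

\section{Final Remarks}\label{Section_Finalremarks}

The proof of Theorem \ref{Main_Theorem} is complete, and we close with two comments. First, some input of the strength of Weil's bound cannot be avoided. For $p>3$ and $a=0$, the function $h(t)=\psi(-t^3/(3bc))$ satisfies (\ref{Cocycle}). So every number $|\sum_t\psi(\kappa t^3+st)|$ with $\kappa\neq0$ is an eigenvalue of $D(5,q)$, as was already seen for $D(4,q)$ in \cite{MSW}. The theorem thus contains Weil's bound for these cubic sums.

Second, the same lemmas give the bound for even $q$, a case left open in \cite{GT} and covered by \cite{YCZS}. Take $G=U_3\times\F_q\times\F_q$, and use the coordinates
\[
P=(1+p_2T-p_5T^2,\ p_4,\ p_3+xp_2),\qquad
L=\big(1+\ell_2T+(\ell_2^2-\ell_5-y\ell_3)T^2,\ \ell_4+y\ell_2,\ \ell_3\big).
\]
Adjacent vertices satisfy $p_5+\ell_5+y\ell_3=xy\ell_2=p_2\ell_2+\ell_2^2$. As in Lemma \ref{Coordinates}, it follows that $D(5,q)\cong\Gamma(G,g)$ with $g(x,y)=(1+xyT,\,xy^2,\,x^2y)$. The blocks are $[h(xy)\psi(bxy^2+cx^2y)]$, where $h(t)=\omega(1+tT)$ for a character $\omega$ of $U_3$. Define $d$ by $\omega(1+zT^2)=\psi(dz)$ for all $z\in\F_q$, so that $h(s)h(t)=h(s+t)\psi(dst)$. If $d=0$, then $h(t)=\psi(at)$, with $a=0$ only for trivial $\omega$, and Section \ref{Section_sum} applies. If $d\neq0$, put $u=b/d$ and $v=c/d$. Applying the last identity three times to $xy+vx+uy+uv$ gives, in characteristic $2$,
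\[
h\big((x+u)(y+v)\big)=h(xy)\,\psi(bxy^2+cx^2y)\,\alpha(x)\beta(y),\qquad |\alpha(x)|=|\beta(y)|=1.
\]
The block is then equivalent to $[h(xy)]$, and Corollary \ref{Tool1} and Lemma \ref{Product} bound its norm by $2\sqrt q$.

Our argument does not reach $k\geq7$, where \cite{YCZS} is the only proof we know.

\begin{thebibliography}{99}

\bibitem{AM} N.~Alon and V.~D.~Milman, $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators, {\em J. Combin. Theory Ser. B} 38 (1985), 73--88.

\bibitem{D} J.~Dodziuk, Difference equations, isoperimetric inequality and transience of certain random walks, {\em Trans. Amer. Math. Soc.} 284 (1984), 787--794.

\bibitem{Dr} V.~G.~Drinfeld, The proof of Petersson's conjecture for $GL(2)$ over a global field of characteristic $p$, {\em Funct. Anal. Appl.} 22 (1988), 28--43.

\bibitem{GT} H.~Gupta and V.~Taranchuk, On the eigenvalues of the graphs $D(5,q)$, {\em Finite Fields Appl.} 94 (2024), 102358; arXiv:2207.04629.

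\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson, Expander graphs and their applications, {\em Bull. Amer. Math. Soc.} 43 (2006), 439--561.

\bibitem{LU} F.~Lazebnik and V.~A.~Ustimenko, Explicit construction of graphs with an arbitrary large girth and of large size, {\em Discrete Appl. Math.} 60 (1995), 275--284.

\bibitem{LUW} F.~Lazebnik, V.~A.~Ustimenko, and A.~J.~Woldar, A new series of dense graphs of high girth, {\em Bull. Amer. Math. Soc.} 32 (1995), 73--79.

\bibitem{LWang} F.~Lazebnik and Y.~Wang, Some families of graphs, hypergraphs and digraphs defined by systems of equations, arXiv:2503.07915.

\bibitem{LW} F.~Lazebnik and A.~J.~Woldar, General properties of some families of graphs defined by systems of equations, {\em J. Graph Theory} 38 (2001), 65--86.

\bibitem{LiWan} J.~Li and D.~Wan, Distance distribution to received words in Reed--Solomon codes, arXiv:1806.00152.

\bibitem{LLW} W.-C.~W.~Li, M.~Lu, and C.~Wang, Recent developments in low-density parity-check codes, in {\em Coding and Cryptology}, Lecture Notes in Comput. Sci. 5557, Springer, 2009, 107--123.

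\bibitem{MT} B.~Mohar and B.~Tayfeh-Rezaie, Median eigenvalues of bipartite graphs, {\em J. Algebraic Combin.} 41 (2015), 899--909; arXiv:1312.2613.

\bibitem{MSW} G.~E.~Moorhouse, S.~Sun, and J.~Williford, The eigenvalues of the graphs $D(4,q)$, {\em J. Combin. Theory Ser. B} 125 (2017), 1--20; arXiv:1701.03685.

\bibitem{N} A.~Nilli, On the second eigenvalue of a graph, {\em Discrete Math.} 91 (1991), 207--210.

\bibitem{Wan} D.~Wan, Generators and irreducible polynomials over finite fields, {\em Math. Comp.} 66 (1997), 1195--1212.

\bibitem{Weil} A.~Weil, On some exponential sums, {\em Proc. Nat. Acad. Sci. U.S.A.} 34 (1948), 204--207.

\bibitem{YCZS} F.~Yang, H.~Cai, C.~Zhang, and Q.~Sun, A proof of Ustimenko's eigenvalue conjecture for the graphs $D(k,q)$ via Bruhat--Tits quotients, arXiv:2612.41063.

\end{thebibliography}

\end{document}
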